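\documentclass[aps,pre,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eC}{\eta_{\rm C}}
\newcommand{\Qh}{\dot Q_h}
\newcommand{\Qc}{\dot Q_c}

\begin{document}

\title{Thermoelectric generator beyond the endoreversible approximation:\\
exact optimum and sharp efficiency bounds at a fixed heat-exchanger area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We maximize the power of a constant-properties thermoelectric generator at a fixed total area of the heat exchangers. Joule heating, heat leak and both thermal contacts are retained, and the temperature difference is arbitrary. For a wide class of heat-transfer laws, the problem is convex in logarithmic variables and has a unique optimum. We give this optimum in closed parametric form for every law of the type $\Delta(T^n)$. When the leg length is also optimized, the efficiency at maximum power increases strictly with the figure of merit, and the endoreversible value is its least upper bound. It is also strictly monotonic in the ratio of the heat-transfer coefficients, in opposite directions for the linear-irreversible and Newton laws. This yields its exact range at each finite figure of merit. Finally, the equality of the endoreversible and exoreversible efficiencies, known for identical linear-irreversible exchangers, fails when the two losses act together: the efficiency then lies strictly between $2\eC/(4-\eC)$ and the Curzon-Ahlborn value.
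\end{abstract}

\maketitle

\section{Introduction}

An engine that delivers power must exchange heat through surfaces of finite size. If these contacts obey Newton's law and cause the only losses, the efficiency at maximum power (EMP) has the Curzon-Ahlborn (CA) value \cite{Novikov,CA}
\begin{equation}
\eta_{\rm CA}=1-\sqrt\theta ,
\end{equation}
where $\theta=T_c/T_h=1-\eC$ is the ratio of the reservoir temperatures. Other heat-transfer laws give other values \cite{DeVos,ChenYan}. Kaur, Johal and Feidt \cite{KJF} studied a thermoelectric generator (TEG) with the linear-irreversible law. They optimized both the current and the division of a fixed area between the two exchangers, and found
\begin{equation}
\eta_{\rm endo}=\frac{\eC}{2-\gamma\eC},\qquad \gamma=\frac1{1+\sqrt u},
\label{KJF}
\end{equation}
where $u=U_c/U_h$ is the ratio of the heat-transfer coefficients. For $u=1$ this equals $2\eC/(4-\eC)$, which is also the EMP of a TEG limited only by Joule heating \cite{SS,ApertetPRE}. Equation (\ref{KJF}) neglects both Joule heating and heat leak, so it refers to an infinite figure of merit $Z$.

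The model with all three losses \cite{Gordon} has mostly been treated approximately \cite{ApertetEPL} or through numerical examples \cite{ChenSunWu}. Exact results exist for Newtonian contacts without heat leak, when the contacts are equal or one of them is ideal \cite{KJ}. Chakraborty and Johal \cite{CJ} recently kept all three losses, assuming equal Newtonian contacts of small resistance. Yazawa and Shakouri \cite{YS} optimized the leg length together with the load and discussed the approach to $\eta_{\rm CA}$ at large $Z$. Baranowski, Snyder and Toberer \cite{BST} showed that, once the leg length is free, the best load for power is the maximum-efficiency load of Ioffe \cite{Ioffe}.

Here we solve the problem of Ref.~\cite{KJF} with all three losses, unequal contacts and no small parameter. We then use the solution to determine how the EMP depends on $Z$, on $u$ and on the heat-transfer law. The solution also answers a question on unequal contacts raised by Apertet \emph{et al.} \cite{ApertetPRE}.

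Section II defines the model, and Sec.~III optimizes the power in three steps. Section IV treats the EMP of the fully optimized generator, and Sec.~V that of a module with prescribed legs. Sections VI and VII contain the discussion and conclusions.

\section{Thermoelectric generator model}

The module has constant Seebeck coefficient $\alpha$, resistance $R\ge0$ and thermal conductance $K\ge0$, with $Z=\alpha^2/RK$. It carries a current $I$, and its hot and cold ends are at temperatures $T_1$ and $T_2$. We write
\begin{gather*}
s=\alpha I,\qquad \rho=R/\alpha^2,\qquad \tau=T_2/T_1,\\
\Delta=T_1-T_2,\qquad \bar T=(T_1+T_2)/2 .
\end{gather*}
The heat currents and the power are \cite{Ioffe}
\begin{equation}
\begin{aligned}
\Qh&=sT_1+K\Delta-\tfrac12\rho s^2,\\
\Qc&=sT_2+K\Delta+\tfrac12\rho s^2,\\
P&=\Qh-\Qc=s(\Delta-\rho s).
\end{aligned}
\label{model}
\end{equation}
The efficiency is $\eta=P/\Qh$, and $r=1-\eta$. We consider generating states, for which $s>0$, $P>0$ and $T_c<T_2<T_1<T_h$.

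The exchangers have areas $A_h$ and $A_c$, and flux matching requires
\begin{equation}
\Qh=A_h\,j_h(T_1),\qquad \Qc=A_c\,j_c(T_2).
\label{match}
\end{equation}
The fluxes per unit area $j_h$ and $j_c$ are positive and twice continuously differentiable, with $j_h'<0<j_c'$. They tend to zero at $T_1=T_h$ and $T_2=T_c$, respectively. We define
\begin{equation}
\begin{aligned}
\ell_h&=-\frac{j_h}{j_h'},&\sigma_h&=\frac{T_1}{\ell_h},&\omega_h&=\frac{d\ln\sigma_h}{d\ln T_1},\\
\ell_c&=\frac{j_c}{j_c'},&\sigma_c&=\frac{T_2}{\ell_c},&\omega_c&=-\frac{d\ln\sigma_c}{d\ln T_2}.
\end{aligned}
\end{equation}
The laws are called \emph{admissible} if $\omega_h,\omega_c\ge0$, that is, if $\ln j$ is concave in $\ln T$ on each side. This is assumed throughout.

The main example is
\begin{equation}
j_h=U_h\frac{T_h^n-T_1^n}{n},\qquad j_c=U_c\frac{T_2^n-T_c^n}{n},
\label{law}
\end{equation}
with $n=0$ read as a limit. The values $n=-1$, $1$ and $4$ give the linear-irreversible, Newton and radiative laws. Here
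\begin{equation}
\ell_h=T_1\frac{(T_h/T_1)^n-1}{n},\quad
\ell_c=T_2\frac{1-(T_c/T_2)^n}{n},
\label{ell}
\end{equation}
so $\omega_h=\sigma_h(T_h/T_1)^n$ and $\omega_c=\sigma_c(T_c/T_2)^n$. Every real $n$ is therefore admissible. So is any positive power of these fluxes, such as the Dulong-Petit law.

\section{Power optimization}

\subsection{Step 1: Optimal current at given areas}

At a maximum of $P$ subject to Eq.~(\ref{match}), the gradients of $P$, $\Qc-A_cj_c$ and $\Qh-A_hj_h$ with respect to $(s,T_1,T_2)$ are linearly dependent. Subtracting the first two from the third, we get
\[
\begin{vmatrix}
\Delta-2\rho s& s&-s\\
T_2+\rho s&K&s-K-\Qc/\ell_c\\
0&\Qh/\ell_h&\Qc/\ell_c
\end{vmatrix}=0 .
\]
Expansion of the determinant gives
\begin{equation}
p\,\ell_h+q\,\ell_c=m,
\label{E1}
\end{equation}
where $m=\Delta-2\rho s$ and
\begin{equation}
p=\frac{s(T_2+\rho s)-Km}{\Qh},\quad
q=\frac{s(T_1-\rho s)-Km}{\Qc}.
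\label{pq}
\end{equation}
Necessarily $m>0$, because $m\le0$ would make both $p$ and $q$ positive, contradicting Eq.~(\ref{E1}). We can thus define $\lambda$ by
\begin{equation}
p\,\ell_h=\lambda m,\qquad q\,\ell_c=(1-\lambda)m .
\label{split}
\end{equation}

\subsection{Step 2: Optimal allocation of the area}

Now only the total area $A_T$ is fixed. With $a=1/j_h$ and $b=1/j_c$, the constraint is
\begin{equation}
A\equiv \Qh\,a(T_1)+\Qc\,b(T_2)=A_T .
\label{area}
\end{equation}
We first show that there is exactly one optimum, using the logarithmic variables of geometric programming \cite{Boyd}. In terms of $V=\Delta-\rho s$,
\begin{gather*}
P=sV,\qquad T_1=T_2+V+\rho s,\qquad \Qh=\Qc+sV,\\
\Qc=sT_2+K(V+\rho s)+\tfrac12\rho s^2 .
\end{gather*}
All terms are now monomials with nonnegative coefficients. Let $z=(\ln s,\ln V,\ln T_2)$. Then $\ln P$ is linear in $z$ and $\ln T_1$ is convex, so the generating states form an open convex set. By admissibility, $\ln b$ is convex in $z$. So is $\ln a$, being a convex increasing function of $\ln T_1$.

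Hence $A=\sum_i e^{\phi_i(z)}$ with each $\phi_i$ convex. Along any line in $z$,
\[
A''=\sum_i e^{\phi_i}\left(\phi_i'^{\,2}+\phi_i''\right)\ge0 .
\]
Equality requires every term of $A$ to be stationary along the line. Comparing the terms $sVa$, $sT_2a$ and, if $\rho>0$, $\rho s^2a/2$, we see that $V$, $T_2$ and $\rho s$ then share one logarithmic rate of change $v$. The same rate applies to $T_1$. Comparing $sT_2a$ with $sT_2b$ gives $(\sigma_h+\sigma_c)v=0$. So $v=0$, and then $s$ is stationary too. The Hessian of $A$ is therefore positive definite.

Next, the set $\{A\le A_T,\ P\ge P_0\}$ is compact for any $P_0>0$. On this set $s\ge P_0/T_h$, so both heat currents are bounded away from zero. Equation (\ref{area}) then keeps $T_1$ away from $T_h$ and $T_2$ away from $T_c$. Also $sT_c\le\Qc\le A_Tj_c(T_h)$ bounds $s$ above, and hence $V$ below.

States with $A<A_T$ exist at small $s$ and $V$. So $P$ has a maximum on $\{A\le A_T\}$, and it lies on $A=A_T$ because $\ln P$ is linear. It is unique, since the midpoint of two maxima would have the same power and $A<A_T$. By convexity, the condition $\nabla A=\Lambda\nabla P$ with $\Lambda>0$ is both necessary and sufficient for this maximum.

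We now differentiate $(\Lambda-a)\Qh-(\Lambda+b)\Qc$. The derivative with respect to $s$ gives the equivalent relations
\begin{equation}
\begin{aligned}
(\Lambda-a)m&=(a+b)(T_2+\rho s),\\
(\Lambda+b)m&=(a+b)(T_1-\rho s).
\end{aligned}
\label{mult}
\end{equation}
The derivatives with respect to $T_1$ and $T_2$ give
\begin{align*}
\Qh a/\ell_h&=(\Lambda-a)s-(a+b)K,\\
\Qc b/\ell_c&=(\Lambda+b)s-(a+b)K .
\end{align*}
Eliminating $\Lambda$, we recover Eq.~(\ref{split}), now with
\begin{equation}
\lambda=\frac{a}{a+b}=\frac{j_c}{j_h+j_c}.
\label{E2}
\end{equation}

For the law (\ref{law}), $j_h=U_hT_1^{n-1}\ell_h$ and $j_c=U_cT_2^{n-1}\ell_c$. Equations (\ref{ell}), (\ref{split}) and (\ref{E2}) can then be solved:
\begin{equation}
\begin{aligned}
\frac{\lambda}{1-\lambda}&=\sqrt{u\,\tau^{n-1}p/q},\\
T_h&=T_1\left[1+\frac{n\lambda m}{pT_1}\right]^{1/n},\\
T_c&=T_2\left[1-\frac{n(1-\lambda)m}{qT_2}\right]^{1/n}.
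\end{aligned}
\label{sol}
\end{equation}
The optimal fraction $\hat x=A_h/A_T$ and the maximum power are
\begin{equation}
\hat x=\frac{\lambda}{\lambda+r(1-\lambda)},\qquad
\frac{\hat P}{U_hA_T}=\eta\,\hat x\,T_1^{n-1}\frac{\lambda m}{p}.
\label{xP}
\end{equation}
This is the complete solution in parametric form. Choose any $(s,T_1,T_2)$ for which $m$, $p$ and the two brackets are positive. It is then the global optimum for the $T_h$, $T_c$ and $A_T$ given by Eqs.~(\ref{sol}) and (\ref{area}), and every optimum arises in this way.

As a check, take $R=K=0$, so that $p=1/q=r=\tau$ and $m=\Delta$. For $n=1$, Eq.~(\ref{sol}) gives $\theta=\tau^2$, the CA result. For $n=-1$, it gives $\lambda=1-\gamma$ and $\eC=2\eta/(1+\gamma\eta)$, which is Eq.~(\ref{KJF}).

\subsection{Step 3: Optimal length of the legs}

Changing the leg length varies $\rho$ at a fixed finite $Z$, with $K=1/(Z\rho)$. We add $\ln\rho$ to the variables $z$. All terms remain monomials, so the convexity argument is unchanged. Compactness also persists, because $\rho s<T_h$ and $KV\le\Qc$ bound $\rho$ on both sides. The optimum is again unique.

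With Eq.~(\ref{mult}), stationarity in $\rho$ gives $K\Delta m=\rho s^2\bar T$. Its solution is
\begin{equation}
\rho s=\frac{\Delta}{M+1},\qquad M=\sqrt{1+Z\bar T}.
\label{load}
\end{equation}
This is Ioffe's load, in agreement with Ref.~\cite{BST}. It gives $K=s\bar T/[(M-1)\Delta]$ and
\[
\Qh=\frac{sM(MT_1+T_2)}{M^2-1},\quad
\Qc=\frac{sM(MT_2+T_1)}{M^2-1}.
\]
Consequently,
\begin{equation}
r=\frac{M\tau+1}{M+\tau},\qquad
\eta=\frac{\Delta}{T_1+S},
\label{ioffe}
\end{equation}
where $S=2(M+1)/Z$.

The numerators in Eq.~(\ref{pq}) become $s(MT_2+\Delta/2)/(M+1)$ and $s(MT_1-\Delta/2)/(M+1)$. The quantities $p$, $q$ and $m$ then share the factor $(M-1)/(M+1)$, which cancels from Eqs.~(\ref{E1}), (\ref{split}), (\ref{sol}) and (\ref{xP}). For the fully optimized generator we drop this factor and use
\begin{equation}
p=r-\kappa,\quad q=\frac{1+\kappa}{r},\quad m=\Delta,\quad
\kappa=\frac{\eta}{2M}.
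\label{pq3}
\end{equation}
The whole design is now an explicit function of $(M,\tau,u)$, with $ZT_1=2(M^2-1)/(1+\tau)$.

For example, take $n=-1$, $M=2$, $\tau=1/2$ and $u=7/16$. Then $p=3/4$, $q=21/16$ and $\lambda=1/2$. This is the optimum for $\theta=7/29$ and $ZT_h=6$. It has $\hat x=5/9$ and an EMP of exactly $1/5$, whereas Eq.~(\ref{KJF}) gives about $0.49$.

We record some inequalities for later use. Equation (\ref{ioffe}) implies $r>\tau$, $r>1/M$ and
\begin{equation}
\kappa=\frac{\eta\,(r-\tau)}{2(1-r\tau)}<\frac{r-\tau}{2}.
\label{kappa}
\end{equation}
It follows that
\begin{equation}
\tau<p<1<q<1/\tau .
\label{order}
\end{equation}

\section{Efficiency of the fully optimized generator}

Let $\hat\eta(Z,u)$ be the EMP after Step 3, at given reservoir temperatures. Since the Hessian of $A$ is positive definite, the Lagrange equations have a nonsingular Jacobian. The optimum is thus continuously differentiable in the parameters. It satisfies $G=F=0$, where
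\begin{equation}
G=\frac{p\ell_h+q\ell_c}{\Delta}-1,\qquad
F=\ln\frac{p\,\ell_hj_h}{q\,\ell_cj_c}.
\label{GF}
\end{equation}

Under Eq.~(\ref{load}), all currents at given $(T_1,T_2)$ scale as $1/\rho$, so $\rho$ can always be chosen to make $A=A_T$. The optimal temperatures therefore minimize the area per unit power,
\begin{equation}
C(T_1,T_2)=\frac{a+rb}{1-r},
\label{C}
\end{equation}
with $r$ taken from Eq.~(\ref{ioffe}).

\subsection{Effect of the figure of merit}

Through Eq.~(\ref{kappa}), $G$ and $F$ are functions of $(T_1,T_2,\eta)$ in which $Z$ does not appear. We show that their Jacobian at fixed $\eta$ never vanishes at an optimum. At fixed $\eta$,
\[
k\equiv-\tau\frac{\partial\kappa}{\partial\tau}
=\frac{\tau(1-r)(1-r^2)}{2(1-r\tau)^2}<\frac\tau2 .
\]
By Eq.~(\ref{order}), both $k_h=k/p$ and $k_c=k/(1+\kappa)$ lie in $(0,1/2)$. So $\nu=1-k_h-k_c$ is positive. With $w=T_2/\Delta$, the derivatives with respect to $\ln T_1$ and $\ln T_2$ at the optimum are
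\begin{align*}
G_1&=-\lambda(\omega_h+k_h+w)-(1-\lambda)(1+w-k_c),\\
G_2&=\lambda(k_h+w)+(1-\lambda)(1+w-k_c+\omega_c),\\
F_1&=\nu-\sigma_h-\omega_h,\qquad
F_2=-\nu-\sigma_c-\omega_c .
\end{align*}
Writing $\Sigma=\sigma_h+\omega_h+\sigma_c+\omega_c$, we find for $J=G_1F_2-G_2F_1$
\begin{align}
J={}&\lambda\left[(k_h+w)\Sigma+\omega_h(\nu+\sigma_c+\omega_c)\right]\nonumber\\
&+(1-\lambda)\left[(1+w-k_c)\Sigma+\omega_c(\sigma_h+\omega_h-\nu)\right].
\end{align}
The first bracket is positive. The second is positive because $1+w-k_c>\nu$ and $\Sigma>\omega_c$. As $0<\lambda<1$, we have $J>0$.

Suppose that $\partial\hat\eta/\partial Z=0$ at some $Z$. Then $J\ne0$ forces the $Z$ derivatives of $T_1$ and $T_2$ to vanish. But at fixed temperatures, Eq.~(\ref{ioffe}) has $\partial\eta/\partial Z>0$, which is a contradiction. The derivative thus has one sign for all $Z$. Since $0<\hat\eta<1-1/M\to0$ as $Z\to0$, we conclude that
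\begin{equation}
\frac{\partial\hat\eta}{\partial Z}>0
\quad\text{for every admissible pair of laws.}
\label{monoZ}
\end{equation}

As $Z\to\infty$, $C$ decreases pointwise to $(a+\tau b)/(1-\tau)$. This limit has compact sublevel sets, and it has a unique minimizer by Step 2 with $R=K=0$. The minimizers of $C$ form a minimizing sequence for the limit, so they converge to that point. Hence the endoreversible EMP is the least upper bound of $\hat\eta$. In particular, for all finite $Z$,
\begin{equation}
\begin{aligned}
\hat\eta&<\frac{\eC}{2-\gamma\eC}&&(n=-1),\\
\hat\eta&<1-\sqrt\theta&&(n=1),
\end{aligned}
\label{sup}
\end{equation}
and each smaller positive value is reached at exactly one $Z$.

\subsection{Effect of the heat-transfer coefficients}

We now fix $Z$, take the law (\ref{law}), and regard $G$ and $F$ as functions of $(T_1,T_2)$. Since $dS=d\bar T/M$, Eq.~(\ref{ioffe}) gives
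\begin{equation}
d\eta=\frac\eta\Delta\left[p\,dT_1-(1+\kappa)\,dT_2\right].
\label{deta}
\end{equation}
With $\lambda=a/(a+b)$, define $e^{g_1}=p\ell_h/(\lambda\Delta)$ and $e^{g_2}=q\ell_c/[(1-\lambda)\Delta]$. Then
\[
\frac{\partial C}{\partial T_1}=\frac{a\,(1-e^{g_1})}{\eta\,\ell_h},\qquad
\frac{\partial C}{\partial T_2}=\frac{rb\,(e^{g_2}-1)}{\eta\,\ell_c}.
\]
At the minimum, the Hessian of $C$ has a nonnegative determinant, so $\partial(g_1,g_2)/\partial(T_1,T_2)\le0$. At that point $dG=\lambda\,dg_1+(1-\lambda)dg_2$ and $dF=dg_1-dg_2$. Therefore $D=\partial(G,F)/\partial(T_1,T_2)\ge0$.

The ratio $u$ enters Eq.~(\ref{GF}) only through a term $-\ln u$ in $F$. Cramer's rule and Eq.~(\ref{deta}) give
\begin{equation}
D\,\frac{\partial\hat\eta}{\partial\ln u}=-\frac{\eta}{\Delta^2}\,W,
\label{cramer}
\end{equation}
where $W$ is the derivative of $p\ell_h+q\ell_c-\Delta$ along $(dT_1,dT_2)=(1+\kappa,p)$.

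In this direction $d\eta=0$, $d\Delta=\eta+2\kappa$ and $d\bar T=(1+r)/2$. The identity $Z\Delta(1+r)=2\eta(M+1)^2$ then gives $\Delta\,d\kappa=-\kappa N$, with $N=\eta(1+1/M)^2/2$. We also have
\begin{gather*}
\ell_h'=-1+(1-n)\ell_h/T_1,\qquad \ell_c'=1+(1-n)\ell_c/T_2,\\
pq=1-\kappa(\eta+\kappa)/r .
\end{gather*}
Collecting terms,
\begin{align}
W={}&-\kappa\left[2+\frac{\eta(\eta+\kappa)}{r}\right]
+\kappa N\left[\frac\lambda p-\frac{1-\lambda}{1+\kappa}\right]\nonumber\\
&+(1-n)\Delta\left[\frac{\lambda(1+\kappa)}{T_1}+\frac{(1-\lambda)p}{T_2}\right].
\label{W}
\end{align}

There are two regimes. We write $y=1/M$ and recall that $y<r$.

(i) For $n\ge1$, the last term is not positive. Further, $N<\eta(1+r)^2/2$ and $p>r(1+r)/2$. So $N/p<2\eta+\eta^2/r$, which is less than the first bracket. Thus $W<0$.

(ii) For $n\le0$, Eq.~(\ref{order}) shows that the last term exceeds
\[
\frac{\Delta}{T_1}=\eta\,\frac{1+\tau y}{1-y}>\eta(1+y).
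\]
Since $\eta+\kappa=1-p<1$, the first term exceeds $-\eta(y+1/2)$. Since $\eta<1-y$, we have $\kappa N<\eta y(1-y)\le\eta/4$, so the second term exceeds $-\eta/4$. Thus $W>0$.

In both regimes Eq.~(\ref{cramer}) forces $D>0$, and we obtain
\begin{equation}
\frac{\partial\hat\eta}{\partial u}<0\quad(n\le0),\qquad
\frac{\partial\hat\eta}{\partial u}>0\quad(n\ge1).
\label{monou}
\end{equation}

The range of $\hat\eta$ is therefore fixed by the two limits of $u$. For $u\to0$, $U_cC$ decreases to $U_cb\,r/\eta$, which has compact sublevel sets in $T_c<T_2<T_1\le T_h$. By Eq.~(\ref{deta}), its minimum has $T_1=T_h$. There it equals $U_cb\,(T_2+S)/(T_h-T_2)$, whose logarithm is strictly convex in $\ln T_2$. The minimizer is thus the unique solution of $q\ell_c=\Delta$, and the optimum converges to it. This is the case $\lambda=0$ of Eq.~(\ref{split}). For $u\to\infty$, the same argument applied to $U_ha/\eta$ gives $T_2=T_c$ and $\lambda=1$.

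For the linear-irreversible law, the exact range at a finite figure of merit is then
\begin{equation}
\eta_\infty<\hat\eta<\eta_0 .
\label{range}
\end{equation}
Each end point equals $(M-1)(1-\tau)/(M+\tau)$, with $(M,\tau)$ determined uniquely by
\begin{equation}
\begin{aligned}
\eta_0:&\ \ \theta=\frac{\tau^2q}{\tau q+1-\tau},&ZT_h&=\frac{2(M^2-1)}{1+\tau},\\
\eta_\infty:&\ \ \theta=\frac{\tau(p-1+\tau)}{p},&ZT_c&=\frac{2\tau(M^2-1)}{1+\tau}.
\end{aligned}
\label{ends}
\end{equation}
For $M\to\infty$, these reduce to the bounds $\eC/(2-\eC)$ and $\eC/2$ of Ref.~\cite{KJF}.

\subsection{Newton's law and small temperature differences}

For Newton's law the order is reversed: $\eta_0<\hat\eta<\eta_\infty$. The relations for $\theta$ in Eq.~(\ref{ends}) are replaced by $\theta=\tau-(1-\tau)/q$ and $\theta=\tau p/(p+1-\tau)$, respectively. So the CA property of being independent of the contacts is lost at every finite $Z$.

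The two behaviors can be seen in one expansion. Let $t=1-\tau$ and
\begin{gather*}
M_0=\sqrt{1+Z(T_h+T_c)/2},\qquad \epsilon=\frac{M_0-1}{M_0+1},\\
\beta=\epsilon\left[1+1/(2M_0)\right].
\end{gather*}
To first order, $1/p=1+\beta t$ and $1/q=1-\beta t$, while $\lambda=1-\gamma+O(t)$. Equation (\ref{sol}) gives
\[
-\ln\theta=2t+\left[1+(\gamma-\tfrac12)(1+n-2\beta)\right]t^2+O(t^3).
\]
It also shows that $\bar T$ differs from $(T_h+T_c)/2$ by the fraction $(\gamma-\frac12)t+O(t^2)$. Equation (\ref{ioffe}) then becomes
\[
\eta=\epsilon t\left[1+\frac{t}{M_0+1}+\frac{(\gamma-\frac12)t}{M_0}\right]+O(t^3).
\]
Eliminating $t$, we find
\begin{align}
\hat\eta={}&\frac\epsilon2\eC
+\frac\epsilon8\left[2-\epsilon+\Big(\gamma-\frac12\Big)\Big(1-n-\frac{\epsilon}{M_0}\Big)\right]\eC^2\nonumber\\
&+O(\eC^3).
\label{series}
\end{align}

For $u=1$, the second coefficient is $\epsilon(2-\epsilon)/8$ for every $n$. This is the finite-$Z$ counterpart of the universal coefficient $1/8$ \cite{Esposito}. The largest value of $\epsilon/M_0$ is $3-2\sqrt2$. Hence, for $2\sqrt2-2<n<1$, the trend with $u$ depends on $Z$, and some gap between the two regimes of Eq.~(\ref{monou}) is unavoidable.

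\section{A module of given design}

We return to prescribed $R$ and $K$, with $p$, $q$ and $m$ as in Step 1. Define
\[
d=\rho s/2,\qquad X=T_1-d,\qquad Y=T_2+d,
\]
so that $m=X-Y-2d$ and $P=s(X-Y)$. Equation (\ref{pq}) gives
\begin{equation}
p\le\frac{Y+d}{X}<1,\qquad q\le\frac{X-d}{Y}\le\frac1\tau .
\label{pqfixed}
\end{equation}
For $K=0$, the first relation in each chain is an equality, and $r=Y/X$.

\subsection{Bounds for arbitrary areas}

Let $-1\le n\le1$, and let the current be optimal for any given areas. In Eq.~(\ref{ell}), $\ell_h$ increases with $n$ and $\ell_c$ decreases. Equations (\ref{E1}) and (\ref{pqfixed}) then imply
\[
\frac m{T_1}\le\Big(\frac{T_h}{T_1}-1\Big)+\Big(\frac{T_2}{T_c}-1\Big)<\frac\tau\theta-1 .
\]
Therefore
\[
\theta<\frac{Y-d}{2X-Y-d}\le\frac{Y}{2X-Y},
\]
which means $X/(X-Y)>(2-\eC)/\eC$. Now $1/\eta=X/(X-Y)+K\Delta/P$. For finite $Z$,
\[
\frac{K\Delta}{P}=\frac{\Delta}{Z\rho s(\Delta-\rho s)}\ge\frac4{Z\Delta}>\frac{4}{ZT_h\eC}.
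\]
So the EMP $\eta^*$ of every module, with contacts of any size, obeys
\begin{equation}
\eta^*<\frac{\eC}{2-\eC+4/(ZT_h)}.
\label{universal}
\end{equation}
For $Z=\infty$, the bound is approached by Eq.~(\ref{KJF}) as $u\to0$. For finite $Z$, it is sharp to first order in $\eC$, since ideal contacts give $\eC/[2-\eC/2+4/(ZT_h)]$ \cite{Ioffe}.

If $K=0$, we also have $p\ge\tau$ and $q\ge1$. Then
\[
\frac m{T_2}\ge\Big(1-\frac{T_1}{T_h}\Big)+\Big(1-\frac{T_c}{T_2}\Big)>1-\frac\theta\tau ,
\]
so $\theta>(2Y-X+d)/(X+d)\ge1-2\eta^*$. In the absence of heat leak, the bounds $\eC/2<\eta^*<\eC/(2-\eC)$ thus hold for any amount of Joule heating.

\subsection{Joule heating with the linear-irreversible law}

Take $n=-1$, $u=1$ and $K=0$, and optimize the current and the areas. The EMP is $2\eC/(4-\eC)$ both for $R=0$ and for ideal contacts \cite{KJF}. We now ask whether it keeps this value when $R>0$ and $A_T$ is finite.

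Choose units with $\bar T=1$. Then $X=1+e$, $Y=1-e$, $m=2(e-d)$ and $\eta=2e/(1+e)$, where $0<d<e$. Equation (\ref{sol}) gives
\[
\frac{\lambda}{1-\lambda}=\frac{T_1}{\sqrt{X(X-d)}}\;\frac{\sqrt{Y(Y+d)}}{T_2}.
\]
Both factors exceed unity, and their product is less than $T_1/T_2$. So $0<2\lambda-1<\Delta/2$. The other two relations in Eq.~(\ref{sol}) become
\begin{align*}
\frac1{T_1}-\frac1{T_h}&=\frac{\lambda mX}{(Y+d)T_1^2}=(1-\lambda)E,\\
\frac1{T_c}-\frac1{T_2}&=\frac{(1-\lambda)mY}{(X-d)T_2^2}=\lambda E,
\end{align*}
where
\[
E=\frac{m}{T_1T_2}\sqrt{\frac{XY}{(X-d)(Y+d)}}<\frac m{T_1T_2}.
\]
Using $1+2e=T_1+m/2$ and $1-2e=T_2-m/2$, we get
\[
\frac{1+2e}{T_h}-\frac{1-2e}{T_c}
=\frac m{T_1T_2}-E\left[1-2e(2\lambda-1)\right]>0 .
\]
Hence $2e>(1-\theta)/(1+\theta)$, that is, $\eta>2\eC/(4-\eC)$.

For an upper bound, the same relations give
\begin{equation}
\frac{Y^2}{T_c}-\frac{X^2}{T_h}
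=\frac{d^2\Delta}{T_1T_2}+m\left[\lambda B_h+(1-\lambda)B_c-1\right],
\label{CAgap}
\end{equation}
where $B_h=X^3/[(Y+d)T_1^2]$ and $B_c=Y^3/[(X-d)T_2^2]$. Applying $\ln\xi\le\xi-1$ to each factor of $1/B_h$ and $1/B_c$, we find
\[
B_h-1\ge\ln B_h\ge\frac{m-d}X,\quad
B_c-1\ge\ln B_c\ge\frac{d-m}Y .
\]
Moreover,
\[
B_hB_c=\frac{X^2Y^2}{(X^2-d^2)(Y^2-d^2)}\,\frac{XY}{T_1T_2}>1 .
\]

If $m\ge d$, then $B_h\ge1$, and the weighted inequality of the means gives
\[
\lambda B_h+(1-\lambda)B_c\ge B_h^{2\lambda-1}(B_hB_c)^{1-\lambda}>1 .
\]
If $m<d$, then $Y<1<X$ shows that the bracket in Eq.~(\ref{CAgap}) exceeds $-(d-m)(2\lambda-1)>-d\Delta/2$. The second term then exceeds $-d^2\Delta/2$, while the first exceeds $d^2\Delta$ because $T_1T_2<1$.

In both cases Eq.~(\ref{CAgap}) is positive, so $r^2>\theta$. We have shown that
\begin{equation}
\frac{2\eC}{4-\eC}<\eta^*<1-\sqrt\theta
\label{sandwich}
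\end{equation}
for every $R>0$, every finite area and every $0<\theta<1$.

\subsection{Unequal Newtonian contacts}

Finally, take $n=1$ and $K=0$, with fixed conductances $K_i=U_iA_i$. Following Ref.~\cite{ApertetPRE}, define
\[
\Psi=\frac{K_h-K_c}{K_h+K_c},\quad
R''=\frac{\alpha^2(T_h+T_c)}{2}\Big(\frac1{K_h}+\frac1{K_c}\Big).
\]
That work left the dependence of the EMP on $\Psi$ open. From a fit, it suggested a third-order term of magnitude $2|\Psi|RR''\eC^3/(R+R'')^2$.

Here $\ell_h=sX/K_h$ and $\ell_c=sY/K_c$. To leading order in $\eC$, Eq.~(\ref{split}) gives $2\lambda-1=-\Psi$ and $m/(2d)=R''/R$. In the units of Sec.~V\,B, the exact relations $T_h=T_1+\lambda m/p$ and $T_c=T_2-(1-\lambda)m/q$ give
\begin{align*}
T_h+T_c&=2+(2\lambda-1)m+O(e^2),\\
T_h-T_c&=4e+(2\lambda-1)m(2e-d)+O(e^3).
\end{align*}
Their ratio yields $2e=\eC/(2-\eC)+(2\lambda-1)md/2+O(e^3)$. Since $m+2d=2e$, we obtain
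\begin{equation}
\eta^*=\frac{\eC}2+\left[\frac18-\frac{\Psi RR''}{16(R+R'')^2}\right]\eC^2+O(\eC^3).
\label{apertet}
\end{equation}
The asymmetry therefore acts already at second order, and the EMP is higher when the better contact is on the cold side. At the temperatures $295$\,K and $305$\,K quoted in Ref.~\cite{ApertetPRE}, $2\eC\approx0.066$ is close to $1/16$, which accounts for the size of the fitted term.

\section{Discussion}

Two features make the full model tractable. In terms of the load voltage and the cold-end temperature, the model equations contain only positive terms, which gives convexity. Also, the optimality conditions can be solved explicitly for the reservoir temperatures. The price is that the solution is parametric: for prescribed $T_h$ and $T_c$, Eq.~(\ref{sol}) must still be inverted, although the inverse is guaranteed to be unique. None of our inequalities requires this inversion.

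Equations (\ref{sup}) and (\ref{sandwich}) show that the meaning of the endoreversible EMP depends on the design freedom. With optimized legs, it is a strict upper bound. For a prescribed module it need not be, since Joule heating can raise the EMP above it, as Eq.~(\ref{sandwich}) shows for $u=1$.

The results also cover the second design of Ref.~\cite{KJF}, in which two exchanger materials are shared between the legs. There $K_h+K_c$ is fixed, which is our problem with $u=1$ and a restricted range of $x=K_h/(K_h+K_c)$. Whenever $\hat x$ lies in that range, our optimum applies unchanged.

We have assumed constant material properties, so the Thomson effect is absent. Step 3 also neglects electrical contact resistance. We have not determined the trend with $u$ for $0<n<1$ far from equilibrium. Nor do we claim that Eq.~(\ref{universal}) is sharp at finite $Z$ beyond first order in $\eC$.

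\section{Conclusions}

A constant-properties TEG with a fixed exchanger area has a single power optimum, which for $\Delta(T^n)$ laws is given exactly by Eqs.~(\ref{sol}) and (\ref{xP}). With optimized legs, its EMP rises strictly with $Z$ toward the endoreversible value. For the linear-irreversible law, the interval between $\eC/2$ and $\eC/(2-\eC)$ is replaced at finite $Z$ by the sharp range (\ref{range}). These results allow the exchanger area to be allocated exactly for materials with a realistic figure of merit.

\end{document}
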